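\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The maximum of the Random Average Process]{The maximum of the equilibrium surface of the Random Average Process in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the highest point, in a box of side $N$, of the equilibrium surface of the two-dimensional Random Average Process started from an inclined plane. This surface has the covariance of a Gaussian Free Field. We determine the leading order of its maximum for all nondegenerate weights of finite range, and find two phases, separated by an exponential moment threshold. In the first phase the maximum, centered as for the free field, converges in law to a randomly shifted Gumbel variable. This phase contains all almost surely positive weights, with no smallness or moment condition. In the second phase rare traps make the maximum exceed the free field value at leading order. Both phases occur for nearest neighbor weights.
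\end{abstract}

\maketitle

\section{Introduction}

The Random Average Process (RAP) was introduced by Ferrari and Fontes \cite{FF}. At each time step, every height of a surface over $\Z^d$ is replaced by a convex combination of nearby heights, with freshly sampled weights. If the initial surface is an inclined plane, the process seen from the height of the origin converges to an equilibrium surface. Fontes, Pent\'on Machado and Zuazn\'abar \cite{FPZ} proved central limit theorems for the heights of this surface at finitely many distant points, for $d=1,2$. They observed that its covariance is that of a Discrete Gaussian Free Field (DGFF), although the surface does not appear to be Gaussian. They suggested investigating its relation with the free field in two dimensions.

Here we ask whether the two surfaces have the same maximum. All scales down to the lattice spacing contribute to the maximum, so no scaling limit can settle this, and the answer turns out to depend on the weights. If they are almost surely positive, the RAP has the limit law of the free field, up to an additive constant. If they can vanish, the random walk dual to the RAP can be held in a trap that moves uphill, at a cost linear in time. Such traps create spikes with exponential tails, and beyond a sharp threshold the spikes change the leading order of the maximum.

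Gaussian fluctuations of the RAP and of its dual walk have also been studied in \cite{BRS,DP}, and \cite{DG} proves a quenched local limit theorem in a continuum setting. We know of no earlier result on the maximum of the equilibrium surface. For Gaussian log-correlated fields, convergence of the centered maximum is due to Bramson, Ding and Zeitouni \cite{BDZ} and to Ding, Roy and Zeitouni \cite{DRZ}. Biskup and Louidor \cite{BL} found the extremal process of the DGFF. Atypical regions are a central concern in \cite{SZ}, for Gaussian fields in static random media. Among non-Gaussian fields, the leading order and tightness for Ginzburg--Landau fields are proved in \cite{BW,SWZ}, and the leading order for subcritical directed polymers in \cite{CNZ}. Bauerschmidt and Hofstetter \cite{BH} obtained the limit law for the sine-Gordon field from a coupling with the free field.

We also use a coupling, but our non-Gaussian part lives at the lattice scale and does not become small. Nor is a Gibbs description available. The main new tool is a heat kernel bound for the dual walk, in the spirit of Nash \cite{Nash}, with exponential tails and no ellipticity assumption. We do not determine the lower order terms of the maximum in the trap phase or at the threshold.

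\subsection{Notation}

Let $\{u_n(x,x+\cdot):n\ge1,\ x\in\Z^2\}$ be i.i.d.\ random probability vectors supported in $[-K,K]^2$, and let $\F_n=\sigma(u_1,\dots,u_n)$. We view $u_n$ as a stochastic matrix. The RAP with slope $\lambda\in\R^2$ is
\[
X_n=u_nX_{n-1},\qquad X_0(x)=\lambda\cdot x .
\]
Write $u(j)=u_1(0,j)$ and $\bar u=\E u$. Let $S$, $\mu$ and $\Sigma$ be the support, the mean and the covariance matrix of $\bar u$. We assume throughout that
\begin{equation}\tag{H}\label{H}
\sigma^2:=\Var\Big(\sum_j u(j)\,\lambda\cdot j\Big)>0,\qquad
\{j-j':\E[u(j)u(j')]>0\}\text{ generates the group }\Z^2 .
\end{equation}
The second condition says that averaging really takes place, in both directions. It excludes the voter model. We call the weights \emph{elliptic} if $u(j)>0$ a.s.\ for every $j\in S$. For elliptic weights the second condition follows from the assumption of \cite{FF,FPZ} that $\bar u(j)>0$ for $|j|\le1$.

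Let $p_{m,n}=u_{m+1}\cdots u_n$ be the transition matrix of the dual walk. Put $p_n=p_{0,n}$, $\bar p_n=\E p_n$ and $\pi_n=p_n(0,\cdot)$. Define
\[
\xi_n(z)=\sum_yu_n(z,y)\,\lambda\cdot(y-z-\mu),\qquad
\phi_{m,n}=\sum_{k=m}^{n-1}p_{m,k}\,\xi_{k+1},\qquad \phi_n=\phi_{0,n}.
\]
The $\xi_n(z)$ are i.i.d., bounded and centered, with variance $\sigma^2$. Reversing the order of the weights shows that $X_n-\E X_n$ has the law of $\phi_n$. The equilibrium surface $\widehat X_\infty$ of \cite{FF} is distributed as $\lambda\cdot x+\phi(x)$, where
\[
\phi(x)=\lim_{n\to\infty}\big(\phi_n(x)-\phi_n(0)\big).
\]
The existence of this $L^2$ limit under \eqref{H} is checked in Section \ref{s:cor2}.

Let $V_N=\{0,\dots,N-1\}^2$. For a field $f$, let $\langle f\rangle$ be its average over $V_N$ and let $f^\circ=f-\langle f\rangle$. Unless otherwise indicated, maxima of fields are over $V_N$. We study
\[
M_N=\max\phi^\circ .
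\]
Heights are measured from their average because the height of the origin itself fluctuates on the scale $\sqrt{\log N}$.

Let $\fa$ be the potential kernel of the difference of two independent walks with step law $\bar u$, and let $A=\Sigma^{-1/2}$. By \cite[Section 4.4]{LL}, $\fa$ is harmonic and positive off the origin, $\fa(0)=0$, $\sum_{j,j'}\bar u(j)\bar u(j')\fa(j-j')=1$, and
\begin{equation}\label{e:pot}
\fa(x)=\frac{\log|Ax|}{2\pi\sqrt{\det\Sigma}}+\mathrm{const}+O(|x|^{-2}).
\end{equation}
Set
\[
\fA=\sum_{j,j'}\E[u(j)u(j')]\,\fa(j-j'),\qquad
g=\frac{\sigma^2}{2\pi\fA\sqrt{\det\Sigma}},\qquad \alpha=\frac2{\sqrt g},\qquad
m_N=\sqrt g\,\big(2\log N-\tfrac34\log\log N\big).
\]
The constant $c(2)$ of \cite{FPZ} equals $2g$.

Finally, $\phi_{t+s}=\phi_t+p_t\phi_{t,t+s}$, so by Jensen's inequality $\log\E e^{a\phi_t(0)}$ is subadditive in $t$. We may therefore define
\[
F(a)=\lim_{t\to\infty}\frac1t\log\E e^{a\phi_t(0)}=\inf_{t\geq 1}\frac1t\log\E e^{a\phi_t(0)},\qquad
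\kappa=\sup\{a\ge0:F(a)=0\}.
\]
The function $F$ is finite, convex and nonnegative, and $F(0)=0$.

The letters $c,C$ denote positive constants that may change from line to line. We write $\|\cdot\|_p$ for the norm of $\ell^p(\Z^2)$ and $\|\cdot\|_{L^p}$ for that of $L^p(\P)$.

\subsection{Main results}

\begin{theorem}\label{t:lln}
We have $\kappa\in(0,\infty]$ and, in probability,
\[
\lim_{N\to\infty}\frac{M_N}{\log N}=
\begin{cases}2\sqrt g,&\text{if }\kappa\ge\alpha,\\[1mm]
\dfrac2\kappa+\dfrac{g\kappa}2>2\sqrt g,&\text{if }\kappa<\alpha.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{t:law}
If $\kappa>\alpha$, there is a constant $c_*\in\R$ such that
\[
\lim_{N\to\infty}\P(M_N-m_N\le y)=\E\exp\big(-\mathcal Z e^{-\alpha(y-c_*)}\big)\qquad\text{for all }y\in\R.
\]
Here $\mathcal Z$ is a positive finite random variable whose law depends only on $\Sigma$.
\end{theorem}

The proof shows that, up to the shift $c_*$, this is the limit law for a mollified Gaussian Free Field with the same large scale covariance. The next theorem locates the two phases.

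\begin{theorem}\label{t:phases}
\begin{enumerate}
\item[(i)] If the weights are elliptic, then $\kappa=\infty$. Hence Theorem \ref{t:law} applies to all elliptic weights.
\item[(ii)] Let $S=\{j:|j|\le1\}$, $\lambda\ne0$ and $\theta\in(0,1)$. With probability $1-\theta$ let $u$ be uniform on the simplex of probability vectors on $S$, and with probability $\theta$ let it be the point mass at a uniformly chosen $j\in S$. Then $\alpha<\kappa<\infty$ for all small $\theta$, while $\kappa<\alpha$ for $\theta\ge1/20$.
\end{enumerate}
\end{theorem}

Theorems \ref{t:lln} and \ref{t:law} rest on two propositions, valid in both phases. The first is the heat kernel bound.

\begin{proposition}\label{p:heat}
For all $n\ge1$, $r>0$ and $z\in\Z^2$,
\[
\P\Big(\max_{x\in\Z^2}p_n(x,z)\ge \frac rn\Big)\le Ce^{-cr}.
\]
\end{proposition}

The second is the coupling. Let $\T=\{1,4,16,\dots\}$, and let $q_r$ be the centered Gaussian density with covariance $r\Sigma$. Given a white noise $W$ on $[1,\infty)\times\R^2$, put
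\[
G_{s,t}(x)=\frac{\sigma}{\sqrt\fA}\int_s^t\!\!\int_{\R^2}q_r(y-x-r\mu)\,W(dr,dy).
\]

\begin{proposition}\label{p:coupling}
On an enlarged probability space there is a white noise $W$ with the following properties, for every $t\in\T$. Its restriction to $[t,\infty)\times\R^2$ is independent of the $\sigma$-algebra generated by $\F_t$ and by its restriction to $[1,t)\times\R^2$. For every $p<\infty$,
\[
\sup_x\big\|\phi_{4t}(x)-\phi_t(x)-G_{t,4t}(x)\big\|_{L^p}\le C_p\,t^{-1/21}.
\]
\end{proposition}

Section \ref{s:p1} proves Proposition \ref{p:heat}, and Section \ref{s:cor1} deduces that exponential moments below $\kappa$ grow only polynomially. Section \ref{s:p2} proves Proposition \ref{p:coupling}, and Section \ref{s:cor2} deduces a uniform approximation of the surface. The three theorems are proved in Sections \ref{s:t1}, \ref{s:t2} and \ref{s:t3}. Two lemmas on Gaussian fields are left to Appendix \ref{s:app}.

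\section{Proof of Proposition \ref{p:heat}}\label{s:p1}

For a finitely supported $w$, let $\mathcal D(w)=\sum_{x\sim y}(w(x)-w(y))^2$, and let $\osc_xw$ be the oscillation of $w$ on $x+S$. By \eqref{H}, each unit vector is a sum of differences $j-j'$ with $\E[u(j)u(j')]>0$. The Cauchy--Schwarz inequality along fixed paths thus gives
\begin{equation}\label{e:dir}
\mathcal D(w)\asymp\sum_x(\osc_xw)^2\asymp\sum_{x,j,j'}\E[u(j)u(j')]\big(w(x+j)-w(x+j')\big)^2
=2\big(\|w\|_2^2-\E\|u_1w\|_2^2\big).
\end{equation}

\begin{lemma}\label{l:step}
There are $c_0,c_1>0$ such that, for every finitely supported $w:\Z^2\to[0,1]$ and $b\in\{0,1\}$,
\[
\E\exp\big\{c_0(\|u_1w\|_2^2+b\|u_1w\|_1)\big\}\le\exp\big\{c_0(\|w\|_2^2+b\|w\|_1)-c_1\mathcal D(w)\big\}.
\]
\end{lemma}

\begin{proof}
The variables $(u_1w(x))^2+b\,u_1w(x)$ are independent, and each lies in an interval of length $3\osc_xw$. By \eqref{e:dir}, their sum has mean at most $\|w\|_2^2+b\|w\|_1-c\mathcal D(w)$. Hoeffding's lemma adds at most $Cc_0^2\mathcal D(w)$ to the exponent. Take $c_0$ small.
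\end{proof}

Let $w_n=u_nw_{n-1}$, so that $\|w_n\|_\infty$ is nonincreasing. The next lemma says that keeping a peak alive costs a fixed amount per time step, whatever its shape.

\begin{lemma}\label{l:half}
Let $w_0:\Z^2\to[0,1]$ be finitely supported, let $R\ge1$, and let $\tau$ be the first $n$ with $\|w_n\|_\infty\le1/2$ or $\|w_n\|_1>R$. Then $\P(\tau>C_1R)\le e^{-R}$, where $C_1$ depends neither on $w_0$ nor on $R$.
\end{lemma}

\begin{proof}
Let $\beta$ be the power of $2$ in $(8R,16R]$. For $k\in\{1,2,4,\dots,\beta/2\}$ define
\[
w^{k,h}=\frac\beta k(w-h)_+,\qquad
E_k(w)=\frac k2+\min_{h\ge\|w\|_\infty-k/\beta}\big\{\beta h+\|w^{k,h}\|_2^2\big\},\qquad Z(w)=\sum_ke^{c_0E_k(w)}.
\]
We claim that there is $c_2>0$ such that
\begin{equation}\label{e:contract}
\E Z(u_1w)\le(1-c_2)Z(w)\qquad\text{whenever }M:=\|w\|_\infty>1/2\text{ and }\|w\|_1\le R.
\end{equation}

Let $h_k>0$ be the minimizer in $E_k(w)$, and put $f_k=w^{k,h_k}$, so that $0\le f_k\le1$. The function being minimized has derivative $\beta(1-2\|w^{k,h}\|_1/k)$. Therefore $\|f_k\|_1\le k/2$, with equality unless $h_k=M-k/\beta$. Since $\|u_1w\|_\infty\le M$, the value $h_k$ is also admissible for $u_1w$. By convexity, $(u_1w)^{k,h_k}\le u_1f_k$. Lemma \ref{l:step} then gives
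\begin{equation}\label{e:level}
\E e^{c_0E_k(u_1w)}\le e^{c_0E_k(w)-c_1\mathcal D(f_k)}.
\end{equation}
Call $k$ \emph{good} if $\|f_k\|_2^2\ge k/20$. Nash's inequality $\|f\|_2^4\le C\|f\|_1^2\mathcal D(f)$ on $\Z^2$ shows that $\mathcal D(f_k)\ge c$ for good $k$. We now show that every other $k$ satisfies
\begin{equation}\label{e:bad}
E_k(w)\le E_*-k/4,\qquad\text{where }E_*=\max_{l}E_l(w).
\end{equation}

Suppose first that $h_k=M-k/\beta$. Then $\|f_k\|_2^2\ge1$, so $k>20$. Also $E_k\le\beta M-9k/20$, while $E_1\ge\beta M-1/2$. This gives \eqref{e:bad}.

Otherwise $\|f_k\|_1=k/2$. Then $\|w\|_1\ge k^2/(2\beta)$, which rules out $k=\beta/2$. By Cauchy--Schwarz, $w>h_k$ at $\|f_k\|_1^2/\|f_k\|_2^2\ge5k$ sites or more. For $h=h_k-y$ with $y\ge0$, we get
\[
\beta h+\|w^{2k,h}\|_2^2\ge\beta h_k-\beta y+5k\Big(\frac{\beta y}{2k}\Big)^2\ge\beta h_k-\frac k5 .
\]
The last bound is trivial for $h\ge h_k$. Thus $E_{2k}\ge\beta h_k+4k/5$, whereas $E_k\le\beta h_k+11k/20$. This gives \eqref{e:bad} again.

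By \eqref{e:bad}, $E_*$ is attained at a good $k$, and the $k$ that are not good contribute at most $e^{c_0E_*}\sum_{i\ge0}e^{-c_02^i/4}$ to $Z(w)$. So the good $k$ carry a fixed positive fraction of $Z(w)$, and \eqref{e:contract} follows from \eqref{e:level}.

Finally, $Z(w_n)\ge1$ on $\{\tau>n\}$, and the choice $h=1$ gives $Z(w_0)\le\beta e^{2c_0\beta}$. Hence $\P(\tau>n)\le\beta e^{2c_0\beta}(1-c_2)^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:heat}]
Take $w_0=\delta_0$. For each $n$, $w_n$ has the law of $p_n(\cdot,0)$. Let $r\ge1$. By Lemma \ref{l:step} with $b=1$ and the maximal inequality for supermartingales,
\begin{equation}\label{e:mass}
\P\big(\sup_n\|w_n\|_1>r\big)\le Ce^{-c_0r}.
\end{equation}
Let $\tau_i$ be the first time at which $\|w_n\|_\infty\le2^{-i}$. Apply Lemma \ref{l:half} at time $\tau_i$ to $2^iw_{\tau_i}$, with $R=2^ir$. Outside an event of probability $Ce^{-c_0r}+\sum_{i\ge0}e^{-2^ir}$, we have $\tau_{i+1}-\tau_i\le C_12^ir$ for all $i$. Then $\tau_i\le C_12^ir$ for all $i$, and so $\|w_n\|_\infty\le2C_1r/n$ for all $n$.
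\end{proof}

In particular $\|\pi_n(z)\|_{L^p}\le C_p/(n+1)$. If $|z-n\mu|>\sqrt n\log(n+2)$, we use instead $\E\pi_n(z)^p\le\bar p_n(0,z)\le Ce^{-c\log^2(n+2)}$. Since $\pi_n$ charges at most $C(n+1)^2$ sites,
\begin{equation}\label{e:lp}
\sum_z\|\pi_n(z)\|_{L^p}\le C_p\log^2(n+2),\qquad
\sum_z\|\pi_n(z)\|_{L^p}^2\le C_p\frac{\log^2(n+2)}{n+1}.
\end{equation}

\section{Corollary of Proposition \ref{p:heat}}\label{s:cor1}

In this section $\phi_t$ stands for $\phi_t(0)$.

\begin{corollary}\label{c:mom}
\begin{enumerate}
\item[(i)] $\E\phi_t^2\sim\frac g2\log t$ as $t\to\infty$.
\item[(ii)] For $0<a<a'$ there is $\delta(a,a')>0$ such that $F(a')<\delta(a,a')$ implies
\begin{equation}\label{e:poly}
\E e^{a\phi_t}\le Ct^C\quad\text{for all }t\ge1,\text{ with }C\text{ independent of }t.
\end{equation}
Moreover $\kappa>0$, and \eqref{e:poly} holds for every $a\in(0,\kappa)$.
\end{enumerate}
\end{corollary}

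\begin{proof}
We use the energy $\mathcal V_n=\sum_{x,y}\pi_n(x)\pi_n(y)\fa(x-y)$. A related use of the Green function appears in \cite[Section 4]{FF} and \cite[Appendix A]{FPZ}. By the finite range, $0\le\mathcal V_n\le C\log(n+2)$. Walks at distinct sites move independently and $\fa$ is harmonic off the origin, so
\begin{equation}\label{e:drift}
\E[\mathcal V_{n+1}\mid\F_n]=\mathcal V_n+\fA\|\pi_n\|_2^2 .
\end{equation}

(i) By \eqref{e:drift}, $\E\phi_t^2=\sigma^2\sum_{n<t}\E\|\pi_n\|_2^2=\sigma^2\E\fa(D_t)/\fA$, where $D_t$ is the difference of two walks started at $0$ in the same environment. We have $\E|D_t|^2\le Ct$. By \eqref{e:lp}, $\P(D_t=y)\le\E\|\pi_t\|_2^2\le C\log^2t/t$ for $t\ge2$. Hence $\log|D_t|/\log t\to1/2$ in probability. Since $\fa(D_t)\le C\log t$, (i) follows from \eqref{e:pot}.

(ii) Changing the vector $u_{n+1}(y,\cdot)$ changes $\phi_{n+1}$ by at most $C\pi_n(y)$. It changes $\pi_{n+1}$ into some $\pi'$, where $\pi'-\pi_{n+1}$ is supported in $y+S$, has sum zero, and has $\ell^1$ norm at most $2\pi_n(y)$. The increments of $\fa$ at $x$ are $O(1/(1+|x|))$, and $\pi_{n+1},\pi'\le C\|\pi_n\|_\infty$. So $\mathcal V_{n+1}$ changes by at most
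\[
C\pi_n(y)\sum_x\frac{\pi_{n+1}(x)+\pi'(x)}{1+|x-y|}\le C\pi_n(y)\|\pi_n\|_\infty^{1/2}.
\]
The bounded differences inequality and \eqref{e:drift} give, for $b,\beta\geq0$,
\begin{equation}\label{e:bd}
\log\E\big[e^{b(\phi_{n+1}-\phi_n)-\beta(\mathcal V_{n+1}-\mathcal V_n)}\mid\F_n\big]
\le\|\pi_n\|_2^2\big(-\beta\fA+C_2b^2+C_2\beta^2\|\pi_n\|_\infty\big).
\end{equation}
Given $b>0$, choose $\beta=2C_2b^2/\fA$ and $\eta=b^2/\beta^2$. The right side of \eqref{e:bd} is then nonpositive when $\|\pi_n\|_\infty\le\eta$. With $\tau_n=\inf\{m\ge n:\|\pi_m\|_\infty>\eta\}$, optional stopping yields
\begin{equation}\label{e:light}
\E e^{b(\phi_{t\wedge\tau_n}-\phi_n)}\le Ct^C,\qquad 0\le n\le t.
\end{equation}
For small $b$ we have $\eta\ge1$ and $\tau_0=\infty$. This proves $\kappa>0$.

In general, define $r$ by $a/a'+2/r=1$ and take $b=ar$. Let $L=\inf\{n:\tau_n=\infty\}$. Proposition \ref{p:heat} and a union bound give $\P(L\ge n)\le C(\eta)e^{-c\eta n}$. On $\{L\wedge t=n\}$ we have $t\wedge\tau_n=t$. By H\"older's inequality and \eqref{e:light},
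\[
\E e^{a\phi_t}\le Ct^C\sum_{n\le t}\big(\E e^{a'\phi_n}\big)^{a/a'}\,\P(L\ge n)^{1/r}.
\]
The sum is bounded in $t$ as soon as $F(a')<\delta(a,a'):=c\eta/r$. If $a<\kappa$, apply this with $a'\in(a,\kappa)$.
\end{proof}

\section{Proof of Proposition \ref{p:coupling}}\label{s:p2}

We construct $W$ separately on each slab $[t,4t)\times\R^2$, from $u_{t+1},\dots,u_{4t}$ and independent extra randomness. This gives the required independence. We may assume that $t=4^i$ is large and that $p\ge4$. Put
\[
s=2^{\lfloor i/5\rfloor}\asymp t^{1/10},\qquad b=s^2,\qquad\mathcal N=\{t,t+s,\dots,4t-s\}.
\]
In this section $\lesssim$ denotes an inequality up to a factor $C_p(\log t)^{C}$.

We use two standard facts. Martingale differences satisfy $\|\sum d_k\|_{L^p}^2\le C_p\sum\|d_k\|_{L^p}^2$, by Burkholder's inequality. We apply this by revealing the vectors $u_n(y,\cdot)$ one at a time, in order of increasing $n$. Also, by the local limit theorem \cite[Section 22]{BR},
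\begin{equation}\label{e:llt}
|\bar p_n(x,z)-q_n(z-x-n\mu)|\le Cn^{-3/2}.
\end{equation}
For a deterministic $f$, the first fact, Minkowski's and Young's inequalities, and \eqref{e:lp} give
\begin{equation}\label{e:test}
\Big\|\sum_yf(y)\phi_s(y)\Big\|_{L^p}^2\le C_p\sum_{m<s}\sum_z\Big(\sum_y|f(y)|\,\|p_m(y,z)\|_{L^p}\Big)^2
\lesssim\min\big\{s\|f\|_2^2,\ \|f\|_1^2\big\}.
\end{equation}

\subsection{Averaging the kernel}
We have $\phi_{4t}-\phi_t=\sum_{n\in\mathcal N}p_n\phi_{n,n+s}$. Fix $n\in\mathcal N$ and let $f=\phi_{n,n+s}$, which is independent of $\F_n$. By telescoping,
\[
(p_n-\bar p_n)f(x)=\sum_{m<n}\sum_yp_m(x,y)\,\big[(u_{m+1}-\bar p_1)\,\bar p_{n-m-1}f\big](y).
\]
Given $f$, the terms are martingale differences. With $k=n-m-1$, the term $(m,y)$ is bounded by
\[
p_m(x,y)\sum_{j\in S}|\bar p_kf(y+j)-\bar p_kf(y)|,
\]
a product of two independent factors. By \eqref{e:llt} and Hoeffding's inequality, $\|\bar p_k(y+j,\cdot)-\bar p_k(y,\cdot)\|_1^2\lesssim1/(k+1)$. So \eqref{e:lp} and \eqref{e:test} give
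\[
\|(p_n-\bar p_n)f(x)\|_{L^p}^2\lesssim\sum_{m<n}\frac1{(m+1)(n-m)}\lesssim\frac1t .
\]
These errors are martingale differences in $n\in\mathcal N$. Therefore
\begin{equation}\label{e:err1}
\Big\|\phi_{4t}(x)-\phi_t(x)-\sum_{n\in\mathcal N}\bar p_n\phi_{n,n+s}(x)\Big\|_{L^p}^2\lesssim\frac1s .
\end{equation}

\subsection{Independent blocks}
Tile the slab by half-open cubes $I=J\times B$ of side $b$ with integer corners. Let $B^-$ be the set of lattice points of $B$ at $\ell^\infty$ distance more than $Ks$ from $B^c$. The variables
\[
\Theta_I=\sum_{n\in\mathcal N\cap J}\ \sum_{z\in B^-}\phi_{n,n+s}(z)
\]
are i.i.d., and each is a sum of $s$ centered i.i.d.\ terms. Let $k_I$ be the average of $q_r(y-x-r\mu)$ over $(r,y)\in I$. Then
\[
\sum_{n\in\mathcal N}\bar p_n\phi_{n,n+s}(x)-\sum_Ik_I\Theta_I=\sum_{n\in\mathcal N}\sum_zf_n(z)\phi_{n,n+s}(z),
\]
where $f_n(z)=\bar p_n(x,z)-k_I\mathbf 1_{B^-}(z)$ for $(n,z)\in I$. The error in \eqref{e:llt}, the variation of the Gaussian kernel over a cube, and the corridors $B\setminus B^-$ contribute to $\|f_n\|_2^2$ at most $Ct^{-3/2}$, $Cb^2/t^2$ and $Cs/(bt)$, respectively. So $\|f_n\|_2^2\le C/(st)$, and \eqref{e:test} gives
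\begin{equation}\label{e:err2}
\Big\|\sum_{n\in\mathcal N}\bar p_n\phi_{n,n+s}(x)-\sum_Ik_I\Theta_I\Big\|_{L^p}^2\lesssim\frac1s .
\end{equation}

We next compute $\Var\Theta_I$. The covariance
\[
\E[\phi_s(0)\phi_s(z)]=\sigma^2\sum_{m<s}\sum_y\E[p_m(0,y)p_m(z,y)]
\]
is nonnegative and vanishes for $|z|_\infty>2Ks$. By translation invariance its sum over $z$ is $\sigma^2\sum_{m<s}\E\|w_m\|_1^2$, with $w_m$ as in the proof of Proposition \ref{p:heat}. The process $\|w_m\|_1$ is a martingale. By \eqref{e:dir}, its increment at step $m$ has variance at most $C(\E\|w_m\|_2^2-\E\|w_{m+1}\|_2^2)$. By Proposition \ref{p:heat} and \eqref{e:mass}, $\E\|w_m\|_2^2\le C/m$. Hence $\E\|w_m\|_1^2=\gamma+O(1/m)$ for some $\gamma\ge1$, and
\begin{equation}\label{e:var}
\Var\Theta_I=\sigma^2\gamma\,b^3\big(1+O(\log s/s)\big).
\end{equation}

\subsection{Gaussian approximation}
By \eqref{e:test} and \eqref{e:var}, each of the $s$ terms of $\Theta_I$, divided by its standard deviation, has $L^p$ norm $\lesssim1$. By a theorem of Rio \cite{Rio}, a normalized sum of $s$ i.i.d.\ copies of a standardized variable $T$ can be coupled to a standard Gaussian variable with mean square error at most $C\,\E T^4/s$. Apply this independently in each cube, call the Gaussian variable $b^{-3/2}W(I)$, and complete these variables to a white noise on the slab.

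The errors $\Delta_I=\Theta_I-\sigma\sqrt\gamma\,W(I)$ are independent and centered, with $\E\Delta_I^2\lesssim b^3/s$ and $\|\Delta_I\|_{L^p}^2\lesssim b^3$. Also $\sum_Ik_I^2b^3\le C$ and $k_Ib^{3/2}\le Ct^{-7/10}$. Rosenthal's inequality gives
\begin{equation}\label{e:err3}
\Big\|\sum_Ik_I\Delta_I\Big\|_{L^p}\lesssim s^{-1/2}+t^{-\frac7{10}(1-\frac2p)}\lesssim s^{-1/2}.
\end{equation}
Finally, $\sum_Ik_IW(I)$ differs from $\int_t^{4t}\!\int q_r(y-x-r\mu)W(dr,dy)$ by a Gaussian variable of variance at most $Cb^2/t$. Since $s^{-1/2}\asymp t^{-1/20}$, this and \eqref{e:err1}, \eqref{e:err2}, \eqref{e:err3} prove the proposition with $\sqrt{\gamma\fA}\,G_{t,4t}$ in place of $G_{t,4t}$.

It remains to identify $\gamma$. A direct computation gives, for all $1\le t<t'$,
\begin{equation}\label{e:cov}
\Cov\big(G_{t,t'}(x),G_{t,t'}(y)\big)=g\int_t^{t'}e^{-|A(x-y)|^2/4r}\,\frac{dr}{2r}.
\end{equation}
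Summing variances over the slabs, we get $\E\phi_t(0)^2\sim\gamma\fA\,\frac g2\log t$ along $\T$. By Corollary \ref{c:mom}(i), $\gamma\fA=1$.\qed

\section{Corollary of Proposition \ref{p:coupling}}\label{s:cor2}

By \eqref{e:cov}, the limit $G_t(x)=\lim_{t'\to\infty}(G_{t,t'}(x)-G_{t,t'}(0))$ exists in $L^2$. The field $G_t$ is independent of $\phi_t$, and $\Var(G_t(x)-G_t(y))=2g\mathcal L_t(A(x-y))$, where
\begin{equation}\label{e:L}
\mathcal L_t(w)=\int_t^\infty\big(1-e^{-|w|^2/4r}\big)\frac{dr}{2r}=\E\log|w+B_t-B_t'|-\E\log|B_t-B_t'| .
\end{equation}
Here $B_t,B_t'$ are independent centered Gaussian vectors with covariance $t\,\mathrm{Id}$. The two expressions agree because they have the same derivative in $t$ and vanish as $t\to\infty$. Since $\mathcal L_t(w)=\log(1+|w|/\sqrt t)+O(1)$, we have, uniformly in $t\le N$ and $x,y\in V_N$,
\begin{equation}\label{e:covG}
\Cov\big(G_t^\circ(x),G_t^\circ(y)\big)=g\log\frac N{\sqrt t+|x-y|}+O(1).
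\end{equation}

\begin{corollary}\label{c:unif}
Let $0<\eps\le1/2$, and let $t$ be the largest element of $\T$ not exceeding $N^\eps$. Then
\[
M_N-\max(\phi_t+G_t^\circ)\to0\quad\text{in probability}.
\]
\end{corollary}

\begin{proof}
Sum the errors of Proposition \ref{p:coupling} over the slabs from $t$ on. This shows that the martingale $\phi_n(x)-\phi_n(0)$ is bounded in $L^2$, so $\phi$ is well defined. It also shows that $\phi^\circ=\phi_t^\circ+G_t^\circ+R_t^\circ$, with $\|R_t(x)\|_{L^p}\le C_pt^{-1/21}$. Taking $p$ large, we get $\max|R_t|\to0$ in probability. Since $\phi_t$ is $2Kt$-dependent, $\Var\langle\phi_t\rangle\le Ct^2\log(2t)/N^2\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:lln}}\label{s:t1}

Multiplying $\lambda$ by a positive constant multiplies $M_N$ and $\sqrt g$ by that constant, and divides $\kappa$ and $\alpha$ by it. In this section, the next one and the appendix we therefore assume $g=1$, so that $\alpha=2$.

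A DGFF will always have zero boundary conditions, and covariance $\pi/2$ times the Green function of simple random walk. On $V_n$, the DGFF $h$ of the square $(-n,2n)^2$ has covariance $\log\frac n{1+|z-z'|}+O(1)$. We use two known results.
\begin{itemize}
\item Slepian's inequality: if centered Gaussian vectors $\Gamma,\Gamma'$ have equal variances and $\Gamma$ has the larger covariances, then $\max(\Gamma+\zeta)$ is stochastically smaller than $\max(\Gamma'+\zeta)$, for every independent $\zeta$.
\item Daviaud's theorem \cite{Dav}: for $0<a<2$, the number of $z\in V_n$ with $h(z)\ge a\log n$ is $n^{2-a^2/2+o(1)}$ in probability.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:lln}]
Corollary \ref{c:mom} gives $\kappa>0$. Take a small $\eps>0$ and $t$ as in Corollary \ref{c:unif}. It suffices to study $\max(\phi_t+G_t^\circ)$.

For $0<a<\kappa$, \eqref{e:poly} and \eqref{e:covG} give
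\[
\P\big(\max(\phi_t+G_t^\circ)\ge y\log N\big)\le CN^{2-ay+a^2/2+C\eps},
\]
with $C$ independent of $\eps$. Letting $\eps\to0$ gives the upper bound $2/a+a/2$. Now let $a\uparrow\min\{\kappa,2\}$.

For the lower bound, let $n=\lfloor N/t^2\rfloor$. For large $N$ the variables $\phi_t(t^2z)$, $z\in V_n$, are i.i.d. By \eqref{e:covG}, the field $G_t^\circ(t^2z)$ has variance $\log n+\frac32\log t+O(1)$, and covariance $\log(n/|z-z'|)+O(1)$ for $z\ne z'$. Let $Z$ and $Z_z$ be independent standard Gaussian variables. For a large constant $C$ and suitable $\sigma_z\ge0$, the field $h(z)+CZ+\sigma_zZ_z$ has the same variances and larger covariances. By Slepian's inequality it suffices to bound from below
\begin{equation}\label{e:lower}
\max_{z\in V_n}\big\{h(z)+\sigma_zZ_z+\phi_t(t^2z)\big\}.
\end{equation}
By Corollary \ref{c:mom}(i), each $z$ independently satisfies $Z_z\ge0$ and $\phi_t(t^2z)\ge-C\sqrt{\log t}$ with probability at least $1/4$. By Daviaud's theorem, \eqref{e:lower} is at least $(2-o(1))\log n$ with high probability. Since $\log n=(1-2\eps+o(1))\log N$, this settles the case $\kappa\ge2$.

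Now let $\kappa<a<2$. Choose $a_0\in(\kappa,a)$ at which $F$ is differentiable. Then $F'(a_0)\ge F(a_0)/a_0>0$. Under the law with density proportional to $e^{a_0\phi_T(0)}$, the exponential Chebyshev inequality gives $\phi_T(0)/T\to F'(a_0)$ in probability. Since $\E e^{a_0\phi_T(0)}\ge1$, for each $\delta>0$ and all large $T$,
\[
\P\big(\phi_T(0)\ge(F'(a_0)-\delta)T\big)\ge\tfrac12e^{-a_0(F'(a_0)+\delta)T}.
\]
Hence for every large $r$ there is $T\le Cr$ with $\P(\phi_T(0)\ge r)\ge e^{-ar}$.

Take $r=a^{-1}(2-a^2/2-\eps)\log n$, so that $T\le t$ for large $N$. Given $\F_T$, the variable $\phi_t(0)-\phi_T(0)=p_T\phi_{T,t}(0)$ is centered, with variance at most $C\log t$. So each $z$ independently satisfies $Z_z\ge0$ and $\phi_t(t^2z)\ge r-C\sqrt{\log t}$ with probability at least $\frac14n^{-(2-a^2/2-\eps)}$. By Daviaud's theorem, with high probability this happens at some $z$ with $h(z)\ge a\log n$. Then \eqref{e:lower} is at least $(2/a+a/2-\eps/a-o(1))\log n$. Let $\eps\to0$ and $a\downarrow\kappa$.
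\end{proof}

\section{Proof of Theorem \ref{t:law}}\label{s:t2}

Assume $\kappa>2$ and fix $a'\in(2,\kappa)$. We will replace the RAP by a Gaussian field one scale at a time, from the largest scale down to a fixed scale $t$. What is left below that scale only shifts the limit law.

Let $\mathrm d$ be the L\'evy distance between laws, and put $[y]_t=\max\{y-m_N,-2\log t\}$. For random variables depending on $N$ and $t\in\T$, write
\[
X\approx X'\qquad\text{if}\qquad\lim_{t\to\infty}\limsup_{N\to\infty}\mathrm d([X]_t,[X']_t)=0.
\]
The next two lemmas are proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:stab}
Let $t\ge4$ and $N\ge3$. Let $\Gamma$ be a centered Gaussian field on $V_N$, and let $(\zeta,\zeta')$ be a pair of fields independent of $\Gamma$. Suppose that, for all $x,y\in V_N$ and $p<\infty$,
\[
\Big|\Cov(\Gamma(x),\Gamma(y))-\log\frac N{1+|x-y|}\Big|\le C\log t,\qquad
\E\big[e^{a'\zeta(x)}+e^{a'\zeta'(x)}\big]\le Ct^C,\qquad
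\|\zeta(x)-\zeta'(x)\|_{L^p}\le C_pt^{-1/21}.
\]
Then $\mathrm d\big([\max(\Gamma+\zeta)]_t,[\max(\Gamma+\zeta')]_t\big)\le C't^{-1/22}$, where $C'$ depends only on $a'$ and the constants above.
\end{lemma}

\begin{lemma}\label{l:shift}
There are random variables $Y_t$, $t\in\T$, with the following property. For each $t$, let $\zeta_t$ be a bounded, stationary, finitely dependent field on $\Z^2$, independent of $G_t$, with $\E e^{a'\zeta_t(0)}\le Ct^C$. Then there are constants $c_t$ such that
\[
\max(\zeta_t+G_t^\circ)\approx m_N+Y_t+c_t .
\]
\end{lemma}

We also use \cite[Theorems 1.3 and 1.4]{DRZ}, in the following special case. Suppose that centered Gaussian fields on $V_N$ have covariances
\[
\log N-k(x-y)+l(x/N,y/N)+o(1)
\]
uniformly, where $l$ is continuous on $[0,1]^2\times[0,1]^2$ and $k(x)-\log|Ax|$ converges as $|x|\to\infty$. Then assumptions (A.0)--(A.3) of that paper hold, and the maximum minus $m_N$ converges in law to a variable $Y$ with $\P(Y\le y)=\E\exp(-\mathcal Ze^{-2y})$, where $0<\mathcal Z<\infty$ a.s. By \eqref{e:L} and convergence of Riemann sums, this applies to $G_1^\circ$, with $k(x)=\mathcal L_1(Ax)$. Thus
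\begin{equation}\label{e:drz}
\max G_1^\circ-m_N\Rightarrow Y,
\end{equation}
and the law of $Y$ depends only on $\Sigma$.

\begin{proof}[Proof of Theorem \ref{t:law}]
Put $H_{N,t}=\max(\phi_t+G_t^\circ)$. For $4\le t\le N^{1/2}$, apply Lemma \ref{l:stab} with
\[
\Gamma=G_{4t}^\circ,\qquad\zeta=\phi_t+G_{t,4t}^\circ,\qquad\zeta'=\phi_{4t}.
\]
Its hypotheses follow from \eqref{e:covG}, \eqref{e:poly}, Proposition \ref{p:coupling}, and $\Var\langle G_{t,4t}\rangle\le Ct/N^2$. We obtain $\mathrm d([H_{N,t}]_t,[H_{N,4t}]_t)\le Ct^{-1/22}$. Raising the truncation level does not increase the L\'evy distance. So we may sum these bounds from $t$ up to the scale of Corollary \ref{c:unif} with $\eps=1/2$. Together with Lemma \ref{l:shift}, this gives
\begin{equation}\label{e:chain}
M_N\approx H_{N,t}\approx m_N+Y_t+c_t .
\end{equation}

We now remove the truncation. Let $n=\lfloor N/\sqrt t\rfloor$. By \eqref{e:L}, $G_t(\sqrt t\,\cdot)$ has the law of $G_1$. For fixed $t$, the averages of $G_t$ over $\sqrt t\,V_n$ and over $V_N$ differ by a variable whose variance tends to $0$. Also $m_n=m_N-\log t+o(1)$. So by \eqref{e:drz}, the maximum of $G_t^\circ$ over $\sqrt t\,V_n$, minus $m_N$, converges in law to $Y-\log t$. The maximizer is independent of $\phi_t$, and the value of $\phi_t$ there is centered with variance at most $C\log t$. Therefore
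\[
\lim_{t\to\infty}\limsup_{N\to\infty}\P(H_{N,t}-m_N\le1-2\log t)=0 .
\]
With \eqref{e:chain}, this gives
\begin{equation}\label{e:near}
\lim_{t\to\infty}\limsup_{N\to\infty}\mathrm d(M_N-m_N,\,Y_t+c_t)=0 .
\end{equation}

To identify $Y_t$, define $\zeta_t(x)$ by restricting the integral $G_{1,t}(x)$ to $|y-x-r\mu|\le t$ and then clipping its value to $[-t,t]$. This field satisfies the hypotheses of Lemma \ref{l:shift}. For $N$ large in terms of $t$, we have $\|\zeta_t(x)-G^\circ_{1,t}(x)\|_{L^p}\le C_p/t$. Since $G_1^\circ=G_{1,t}^\circ+G_t^\circ$, the two lemmas give
\[
\max G_1^\circ\approx\max(\zeta_t+G_t^\circ)\approx m_N+Y_t+c_t'
\]
for some constants $c_t'$. By \eqref{e:drz}, $Y_t+c_t'\Rightarrow Y$ as $t\to\infty$.

So \eqref{e:near} remains true with $Y+c_t-c_t'$ in place of $Y_t+c_t$. In particular the laws of $Y+c_t-c_t'$ form a Cauchy sequence. Hence $c_t-c_t'$ converges to some $c_*\in\R$, and $M_N-m_N\Rightarrow Y+c_*$.
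\end{proof}

\section{Proof of Theorem \ref{t:phases}}\label{s:t3}

\subsection{Elliptic weights}
We show that the cost per time step of a trap diverges with its lifetime. Put
\[
f(v)=v-1-\log v,\qquad\psi(s)=\min\{s,s^2\},\qquad\mathcal E(v)=\sum_{x\sim y}\psi\big(|\log v(x)-\log v(y)|\big).
\]
The function $f$ is nonnegative and decreasing on $(0,1]$.

\begin{lemma}\label{l:log}
For elliptic weights there is $c_3>0$ with the following property. Let $B>0$, let $m\ge m_0(B)$, and put $b=B/m$. For every $v:\Z^2\to[e^{-m},1]$ equal to $1$ outside a finite set,
\[
\E\exp\Big\{b\sum_xf(u_1v(x))\Big\}\le\exp\Big\{b\sum_xf(v(x))-c_3b\,\mathcal E(v)\Big\}.
\]
\end{lemma}

\begin{proof}
Fix $x$, and write $v_j=v(x+j)$, $\Delta=\osc_x\log v\le m$ and $\chi=f(\sum_ju(j)v_j)-\sum_j\bar u(j)f(v_j)$. Let $L=-\log\min_{j\in S}u(j)$, which is a.s.\ finite. We have
\[
-\E\chi=\E\log\sum_ju(j)e^{y_j},\qquad y_j=\log v_j-\sum_{j'}u(j')\log v_{j'} .
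\]
The logarithm is nonnegative by Jensen's inequality. For $\Delta\le1$ it is at least $ce^{-L}\Delta^2$, because $e^y\ge1+y+y^2/3$ on $[-1,1]$. For $\Delta>1$ it is at least $ce^{-L}\Delta$, because $s\mapsto\log\sum_ju(j)e^{sy_j}$ is convex and vanishes at $0$. Thus $\E\chi\le-c\psi(\Delta)$.

Up to a deterministic constant, $\chi$ equals $\chi'=f(\sum_ju(j)v_j)-f(\max_{j\in S}v_j)$, and $0\le\chi'\le\min\{\Delta,L\}$. Since $b\chi'\le B$,
\[
\log\E e^{b\chi}\le b\,\E\chi+e^Bb^2\,\E\chi'^2\le b\,\psi(\Delta)\Big(-c+Be^B\,\frac{1+\E\min\{L,m\}}m\Big).
\]
The last fraction tends to $0$ as $m\to\infty$. The variables $\chi$ at different sites are independent, and their sum is $\sum_xf(u_1v(x))-\sum_xf(v(x))$. Finally, $\sum_x\psi(\osc_x\log v)\ge c\,\mathcal E(v)$ by the path argument used for \eqref{e:dir}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:phases}(i)]
Let $Q_T=\sum_{n<T}\|\pi_n\|_2^2\le T$. By \eqref{e:bd} with $\beta=0$ and Cauchy--Schwarz, $\E e^{a\phi_T(0)}\le(\E e^{Ca^2Q_T})^{1/2}$. It therefore suffices to show that
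\begin{equation}\label{e:super}
\lim_{T\to\infty}\frac1T\log\P(Q_T\ge\eps T)=-\infty\qquad\text{for every }\eps>0.
\end{equation}
Now $Q_T$ is the average of $\sum_{n<T}\pi_n(\gamma_n)$ over paths $\gamma$ of the dual walk started at $0$. There are at most $|S|^T$ such paths. So it suffices to prove \eqref{e:super} with $\sum_{n<T}\pi_n(\gamma_n)$ in place of $Q_T$, uniformly over deterministic paths $\gamma$.

Define $w_0=0$ and $w_{i+1}=u_{T-i}w_i+\delta_{\gamma_{T-1-i}}$ for $i<T$. Then $w_T(0)=\sum_{n<T}\pi_n(\gamma_n)$, and each $w_i$ is supported in $[-2KT,2KT]^2$. Put
\[
R_i=1+\max_{l\le i}\|w_l\|_\infty,\qquad v_i=1-w_i/R_i,\qquad m=\log(1+T).
\]
Then $R_i\le R_{i+1}\le R_i+1$ and $v_i\ge1/R_i\ge e^{-m}$.

Away from the point $z=\gamma_{T-1-i}$ we have $v_{i+1}\ge u_{T-i}v_i$. At that point, let $r=R_i-u_{T-i}w_i(z)\ge1$. Then
\[
R_{i+1}v_{i+1}(z)\ge\max\{1,r-1\}\ge r/2,
\]
and so $v_{i+1}(z)\ge u_{T-i}v_i(z)/4$. Since $f(v/4)\le f(v)+\log4$, we conclude that
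\[
\sum_xf(v_{i+1}(x))\le\sum_xf(u_{T-i}v_i(x))+\log4 .
\]
Fix $B$ and let $b=B/m$. For large $T$, iterating Lemma \ref{l:log} gives
\begin{equation}\label{e:energy}
\E\exp\Big\{c_3b\sum_{i<T}\mathcal E(v_i)\Big\}\le4^{bT}=e^{o(T)}.
\end{equation}

If $w_T(0)\ge\eps T$ and $T$ is large, there are at least $\eps T/3$ times $i<T$ with $R_i>R_{i-1}$ and $R_i\ge e^{m/2}$. At such a time, $v_i$ takes the value $1/R_i\le e^{-m/2}$ at some site. Let $\vartheta$ be the unit current flow from this site to the complement of $[-2KT,2KT]^2$. It satisfies $|\vartheta|\le1$ and $\sum\vartheta^2\le Cm$. For $\delta\in(0,1)$ and $s\ge0$ we have $|\vartheta|s\le\delta\vartheta^2+\psi(s)/\delta$. Summing over edges,
\[
\frac m2\le\sum|\vartheta|\,|\nabla\log v_i|\le C\delta m+\mathcal E(v_i)/\delta .
\]
Taking $\delta$ small gives $\mathcal E(v_i)\ge cm$. By \eqref{e:energy}, $\P(w_T(0)\ge\eps T)\le e^{-cB\eps T+o(T)}$, with $c$ independent of $B$. Since $B$ is arbitrary, \eqref{e:super} follows.
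\end{proof}

\subsection{Both phases occur}

\begin{proof}[Proof of Theorem \ref{t:phases}(ii)]
Here $\bar u$ is uniform on five points, $\mu=0$ and $\Sigma=\frac25\mathrm{Id}$. For $j\ne j'$ we have $\E[u(j)u(j')]=\frac56(1-\theta)\bar u(j)\bar u(j')$. Therefore
\[
\fA=\tfrac56(1-\theta),\qquad\sigma^2=\frac{1+5\theta}{15}|\lambda|^2,\qquad\alpha^2=\frac{40\pi(1-\theta)}{(1+5\theta)|\lambda|^2}.
\]
Restrict to the event that the walk from $0$ meets only point masses in its first $t$ steps. This gives
\[
\E e^{a\phi_t(0)}\ge\Big(\theta\sum_j\bar u(j)e^{a\lambda\cdot j}\Big)^t\ge\big(\theta(1+a^2|\lambda|^2/5)\big)^t .
\]
Hence $\kappa^2\le5(1-\theta)/(\theta|\lambda|^2)<\infty$, and $\kappa^2/\alpha^2\le(1+5\theta)/(8\pi\theta)$. The last ratio is less than $1$ for $\theta\ge1/20$.

For small $\theta$, fix $a>\sqrt{40\pi}/|\lambda|$, so that $a>\alpha$ for all $\theta$. The comparison constants in \eqref{e:dir} are uniform in $\theta\le1/2$. So are the constants of Proposition \ref{p:heat}, and hence the number $\delta(a,2a)$ of Corollary \ref{c:mom}. At $\theta=0$ the weights are elliptic, so $t^{-1}\log\E e^{2a\phi_t(0)}<\delta(a,2a)$ for some $t$. This expression is continuous in $\theta$ and bounds $F(2a)$ from above. For small $\theta$, Corollary \ref{c:mom} therefore gives $F(a)=0$, that is, $\kappa\ge a>\alpha$.
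\end{proof}

\appendix
\section{Finishing the proof of Theorem \ref{t:law}}\label{s:app}

Let $D$ be an open square, and let $h$ be the DGFF in $D_N=\{z\in\Z^2:\operatorname{dist}_\infty(z/N,D^c)>1/N\}$. We use the following results, stated in our normalization.
\begin{enumerate}
\item[(a)] \cite[Theorems 2.1 and 2.5]{BL} Let $z_i$ be the sites at which $h$ is maximal within distance $\sqrt N$. The point process of the triples $\big(z_i/N,\ h(z_i)-m_N,\ h(z_i)-h(z_i+\cdot)\big)$ converges in law to a Cox process with intensity $Z^D(dw)\,e^{-2y}dy\,\nu(d\varphi)$. Here $\nu$ is a probability measure on $[0,\infty)^{\Z^2}$. The random measure $Z^D$ is a.s.\ finite with full support, and it a.s.\ gives no mass to any fixed Lebesgue null set.
\item[(b)] \cite[Theorem 2.6]{BL} For $a>2$, the sums $\sum_ze^{a(h(z)-m_N)}$ are tight.
\item[(c)] \cite[Theorem 1.1]{DZ} Fix $y$. The probability that two sites at distance between $r$ and $N/r$ both have $h\ge m_N-y$ tends to $0$ as $N\to\infty$ and then $r\to\infty$.
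\item[(d)] Kahane's inequality \cite{Kah}: for a bounded concave $\Phi$ on $[0,\infty)$ and weights $\omega_x\ge0$, the quantity $\E\Phi\big(\sum_x\omega_xe^{\Gamma(x)-\Var\Gamma(x)/2}\big)$ does not increase when the covariance matrix of the centered Gaussian vector $\Gamma$ increases entrywise.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{l:stab}]
Fix $a\in(2,a')$, and let $\mathcal S(\Gamma)=\sum_{x\in V_N}e^{a(\Gamma(x)-m_N)}$. We first show that
\begin{equation}\label{e:part}
\E\min\{1,\eps\mathcal S(\Gamma)\}\le Ct^C\eps^{1/a}\qquad\text{for all }\eps>0.
\end{equation}
Let $\mathcal S_n$, $n\ge3$, be the sum in (b) for the DGFF in $(0,n)^2$. Choose $r_0$ with $\P(\mathcal S_n>r_0)\le1/4$ for all $n$. Suppose $\rho=\P(\mathcal S_n>r)>0$, and let $k=\lceil\rho^{-1/2}\rceil$.

By the Markov property, the DGFF in $(0,kn)^2$ is the sum of $k^2$ independent DGFFs in subsquares of side $n$ and an independent centered Gaussian field. With probability at least $1-1/e$, one of the subsquares has a sum larger than $r$. By Jensen's inequality and symmetry, adding the independent field does not decrease this sum, with conditional probability at least $1/2$. Since $m_{kn}-m_n\le2\log k$, we get $\P(\mathcal S_{kn}>rk^{-2a})>1/4$. This forces $rk^{-2a}\le r_0$, so $\rho\le4k^{-2}\le4(r/r_0)^{-1/a}$. Hence $\E\min\{1,\eps\mathcal S_n\}\le C\eps^{1/a}$.

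Let $Z$ be an independent standard Gaussian variable. The covariances of $\Gamma+\sqrt{C\log t}\,Z$ dominate those of the DGFF of $(-N,2N)^2$ on $V_N$, and the variances differ by $O(\log t)$. Now (d), with $\Phi(s)=\min\{1,s\}$, and restriction to $\{Z\ge0\}$ give \eqref{e:part}.

Call $x$ \emph{bad} if $|\zeta(x)-\zeta'(x)|>t^{-1/22}$, and put $\zeta^*=\zeta\vee\zeta'$. By the H\"older and Markov inequalities, $\E[e^{a\zeta^*(x)};x\text{ bad}]\le C_pt^{-p}$ for every $p$. If the two truncated maxima differ by more than $t^{-1/22}$, then some bad $x$ has $\Gamma(x)+\zeta^*(x)>m_N-2\log t$. Given $\Gamma$, this has probability at most $\min\{1,C_pt^{2a-p}\mathcal S(\Gamma)\}$. By \eqref{e:part}, for $p$ large its unconditional probability is at most $C/t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:shift}]
Take $t$ so large that $P=A[0,1]^2$ lies in $D=(-t,t)^2$, and let $h$ be the DGFF in $D_N$. Let $\tilde B$ have the law of $B_t$ conditioned on $|B_t|\le t$. For $f:\Z^2\to\R$ and $w\in\R^2$, let $\mathsf Pf(w)$ be the average of $f(\lfloor w+\tilde B\rfloor)$ over $\tilde B$.

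Cover $\Z^2$ by a uniformly shifted grid of squares of side $\lfloor\sqrt N\rfloor$, and attach to each square an independent uniform point of $[0,1)^2$. Let $U_x$ be the point attached to the square containing $x$. Take $h$, the $U_x$ and $\zeta_t$ independent, and set
\[
\tilde G(x)=\mathsf Ph\big(A(x+U_x)\big).
\]
The offsets $U_x$ will remove the effect of the relative position of the lattices $\Z^2$ and $A\Z^2$.

\smallskip\noindent\emph{Step 1: $\max(\zeta_t+G_t^\circ)\approx\max(\zeta_t+\tilde G^\circ)$.}
Condition on the offsets. Let $\fa_0$ be $\pi/2$ times the potential kernel of simple random walk. The Green function is $-\fa_0(z-z')$ plus its harmonic correction, and the gradient of that correction is $O(1/(tN))$ for $|z|,|z'|\le CN$. In this range, therefore,
\[
\Cov(h(z),h(z'))=\mathrm{const}-\fa_0(z-z')+O(1/t).
\]
Moreover, for a suitable $c'$ and all $w\neq w'$,
\[
\big|\fa_0(\lfloor w\rfloor-\lfloor w'\rfloor)-\log|w-w'|-c'\big|\le C/|w-w'|.
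\]
We also have $\E|w+B_t-B_t'|^{-1}\le Ct^{-1/2}$ uniformly in $w$, and so $|\nabla\mathcal L_t|\le Ct^{-1/2}$. Removing the conditioning in $\tilde B$ costs $O(e^{-ct})$. By \eqref{e:L}, for large $N$,
\[
\Cov(\tilde G(x),\tilde G(y))=\mathrm{const}-\mathcal L_t(A(x-y))+O(t^{-1/2}).
\]
So the covariances of $\tilde G^\circ$ and $G_t^\circ$ differ by at most $\eps=Ct^{-1/2}$.

We now argue as in \cite{DRZ}. Let $\Gamma,\Gamma'$ be these two fields, in either order, and let $Z$ and $Z_x$ be independent standard Gaussian variables. For suitable $\eps_x\in[0,2\eps]$, the fields $\Gamma+\sqrt\eps Z$ and $\Gamma'+\sqrt{\eps_x}Z_x$ have equal variances, and the first has the larger covariances. By Slepian's inequality, $\max(\zeta_t+\Gamma)+\sqrt\eps Z$ is stochastically smaller than $\max_x(\zeta_t+\Gamma'+\sqrt{\eps_x}Z_x)$. By Lemma \ref{l:stab}, the latter is $\approx\max(\zeta_t+\Gamma')$. Using both orders completes Step 1.

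\smallskip\noindent\emph{Step 2: the limit $N\to\infty$ for fixed $t$.}
Let $U$ be uniform on $[0,1)^2$ and let $\varphi$ have law $\nu$, independently of each other and of $\zeta_t$. Define
\[
\Xi=\sup_{x\in\Z^2}\big\{\zeta_t(x)-\mathsf P\varphi(A(x+U))\big\},\qquad c_t=\tfrac12\log\E e^{2\Xi}.
\]
The constant $c_t$ is finite, since $-\infty<\Xi\le\sup\zeta_t$ and $\zeta_t$ is bounded. We claim that, if $f_N(x)-f(Ax/N)\to0$ uniformly on $V_N$ and in the offsets, with $f$ continuous, then
\begin{equation}\label{e:cox}
\P\big(\max(\zeta_t+\tilde G+f_N)-m_N\le y\big)\to\E\exp\Big\{-\tfrac12e^{-2(y-c_t)}\int_Pe^{2f}\,dZ^D\Big\}.
\end{equation}

Indeed, $\zeta_t+f_N$ is bounded, and $\tilde G(x)$ is an average of values of $h$ within distance $t+C$ of $Ax$. So if $x$ exceeds the level $m_N+y$, then $Ax$ is within distance $t+C$ of a site with $h\ge m_N-y'$, where $y'$ does not depend on $N$. By (c), outside an event whose probability vanishes as $N\to\infty$ and then $r\to\infty$, every such site is within distance $r$ of one of the $z_i$ with $h(z_i)\ge m_N-y'$. On the same event these $z_i$ are more than $N/r$ apart. By (a), their number is tight and, with high probability, they stay away from $N\partial P$.

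With probability tending to one, the sets $\{x:|Ax-z_i|\le r+3t\}$ lie in distinct squares of the grid. The marked point set $\{(x+U,\zeta_t(x)):x\in\Z^2\}$ is invariant in law under all translations of $\R^2$, and $\zeta_t$ is finitely dependent. So, given $h$ and such a grid, the marked sets $\{(A(x+U_x)-z_i,\zeta_t(x))\}$, restricted to the ball of radius $r+2t$, are i.i.d.\ with a law that does not depend on the $z_i$.

By (a), each point $(w,y_0,\varphi)$ of the Cox process with $w\in P$ therefore contributes the value $y_0+f(w)+\Xi_r$. Here $\Xi_r$ is an independent copy of $\Xi$, with the supremum restricted to $|A(x+U)|\le r+2t$. Given $Z^D$, the number of contributions above $y$ is Poisson with mean $\frac12e^{-2y}\,\E e^{2\Xi_r}\int_Pe^{2f}dZ^D$. Letting $r\to\infty$ proves \eqref{e:cox}.

It remains to subtract the average. (The extremal process of the DGFF conditioned to have average zero is studied in \cite{LS}.) Given the offsets, convergence of the Green function shows that $\Cov(\tilde G(x),\langle\tilde G\rangle)-f_0(Ax/N)\to0$ and $\Var\langle\tilde G\rangle\to v$ uniformly, for a continuous function $f_0$ and a constant $v$. By the Cameron--Martin formula and \eqref{e:cox}, for all $s,y\in\R$,
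\[
\E\Big[e^{s\langle\tilde G\rangle};\ \max(\zeta_t+\tilde G)-m_N-c_t\le y\Big]\to e^{s^2v/2}\,\E\exp\Big\{-\tfrac12e^{-2y}\int_Pe^{2sf_0}\,dZ^D\Big\}.
\]
The pair $\big(\langle\tilde G\rangle,\ \max(\zeta_t+\tilde G)-m_N-c_t\big)$ is tight, because $0<Z^D(P)<\infty$ a.s. The variables $e^{s\langle\tilde G\rangle}$ are uniformly integrable. By uniqueness of Laplace transforms, the pair converges in law, and its limit does not depend on $\zeta_t$. Hence $\max(\zeta_t+\tilde G^\circ)-m_N\Rightarrow Y_t+c_t$, where the law of $Y_t$ does not depend on $\zeta_t$. With Step 1, this proves the lemma.
\end{proof}

\end{document}
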